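\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,algorithm,algorithmic}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}\newcommand{\bF}{\mathbf F}\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}\newcommand{\bI}{\mathbf I}\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}\newcommand{\bR}{\mathbf R}\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}\newcommand{\bV}{\mathbf V}\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}\newcommand{\bZ}{\mathbf Z}
\newcommand{\bD}{\boldsymbol\Delta}\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\be}{\mathbf e}\newcommand{\bg}{\mathbf g}\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}\newcommand{\bO}{\mathbf 0}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}
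\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}\newtheorem{lemma}{Lemma}
\newcommand{\seeapp}[1]{\begin{IEEEproof}See Appendix, Subsection~\ref{#1}.\end{IEEEproof}}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\title{Globally Optimal Robust Adaptive Beamforming for General-Rank
Signal Model via an Exact Convex Reformulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Worst-case robust adaptive beamforming (RAB) for a general-rank source with a
positive semi-definite constraint requires minimizing a quadratic form under a
non-convex difference-of-norms constraint. The beamforming methods available
for this problem are local or approximate, and global optimality has been
established for sufficiently small mismatch. We show that, for all data and
every mismatch level, the problem is equivalent to a single semi-definite
program. An optimal beamformer can be read off from any solution of that
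program. For an array of $M$ elements, a beamformer within a factor
$1+\varepsilon$ of the global optimum can also be found from
$O(\log(1/\varepsilon))$ eigenvalue problems of size $2M$. We then settle the
convexity conjecture of Khabbazibasmenj and Vorobyov. It fails for some sample
covariance matrix unless the signal covariance matrix is a multiple of the
identity. Apart from that case, their POTDC algorithm is globally optimal for
all data and all initial points if and only if $\sigma_1\sigma_2\le\eta^2$,
where $\sigma_1,\sigma_2$ are the two largest singular values of the signal
covariance factor and $\eta$ is the mismatch bound. Its worst-case loss is
exactly $(\kappa+1)^2/(4\kappa)$, where $\kappa$ is the condition number of the
loaded sample covariance matrix.
\end{abstract}

\section{Introduction}
An adaptive beamformer trained on data that contain the desired signal can
cancel that signal if its model is even slightly wrong. Robust adaptive
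beamforming (RAB) guards against this by optimizing the worst performance over
a set of admissible models.

For a point source, the worst-case design is well understood. It is a
second-order cone program (SOCP) \cite{VGL}, and it coincides with the ordinary
optimal beamformer for a least favorable model \cite{LSW,Kim}; see \cite{Zhao}
for recent work on closed-form solutions. A scattered source, however, has a
covariance matrix of higher rank. The general-rank beamformer of \cite{SGLW}
has a closed form, but allows the worst-case signal covariance matrix to be
indefinite. Chen and Gershman \cite{CG1} enforced positive semi-definiteness by
placing the mismatch on a factor of this matrix. The price is a non-convex
difference-of-convex (DC) problem, for which approximate methods were given in
\cite{CG1,XMW,CG2}.

Khabbazibasmenj and Vorobyov \cite{KV} reduced this problem to the minimization
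of a one-dimensional optimal value function. They proposed the polynomial time
DC (POTDC) algorithm, which solves one semi-definite program (SDP) per
iteration, and showed that it finds a Karush-Kuhn-Tucker (KKT) point. They
conjectured that the optimal value function is convex, which would make that
point globally optimal. The journal version \cite{KVj} establishes global
optimality for sufficiently small mismatch. Huang and Vorobyov \cite{HV1,HV2}
replaced the SDPs by SOCPs. Their guarantee is local, although they observed
global optimality in simulations. Since the problem involves only a fixed
number of quadratic forms, its polynomial-time solvability in principle can be
deduced from general results of real algebraic geometry \cite{GP,Bien}. Those
results provide neither a convex formulation nor a low-order algorithm.

We show that the problem is a convex problem in disguise, with no restriction
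on the rank, the data, or the mismatch. The equivalent problem is the SOCP of
\cite{VGL} with the beamforming vector replaced by a matrix and Euclidean norms
replaced by nuclear norms. Its dual extends the saddle-point property of point
sources to any rank (Theorem~\ref{th:main}). We also give a globally optimal
algorithm that uses only eigenvalue computations (Theorem~\ref{th:alg}).
Finally, we determine exactly when POTDC is guaranteed to succeed, when the
conjecture of \cite{KV} holds, and how much POTDC can lose
(Theorems~\ref{th:iff}--\ref{th:ratio}).

Section II describes the system model, and Section III states the problem and
recalls the POTDC algorithm. The results are presented in Section IV and
illustrated in Section V. Section VI concludes the paper. All proofs are in the
Appendix.

\section{System Model and Preliminaries}
An array of $M\ge2$ elements observes snapshots
$\bx(k)=\mathbf s(k)+\mathbf i(k)+\mathbf n(k)$, made up of independent signal,
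interference, and noise components. A beamformer $\bw\in\mathbb C^M$ outputs
$\bw^H\bx(k)$. Its signal-to-interference-plus-noise ratio (SINR) is
$\bw^H\bR_{\rm s}\bw/\bw^H\bR_{\rm i+n}\bw$, where $\bR_{\rm s}$ and
$\bR_{\rm i+n}$ are the signal and interference-plus-noise covariance matrices.
In practice, $\bR_{\rm i+n}$ is replaced by a sample covariance matrix
$\hat\bR\succeq\bO$, and only a presumed value $\bQ^H\bQ$ of $\bR_{\rm s}$ is
known, with $\bQ\in\mathbb C^{N\times M}$.

We write $\|\cdot\|$ for the Euclidean norm of a vector, and $\|\cdot\|_F$,
$\|\cdot\|_2$, $\|\cdot\|_*$ for the Frobenius, spectral, and nuclear norms of a
matrix. The nuclear norm is the sum of the singular values and is dual to the
spectral norm. For given mismatch bounds $\gamma,\eta>0$, put
\[
\bA=\hat\bR+\gamma\bI,\qquad \bB=\bQ^H\bQ,\qquad
\kappa=\lambda_{\max}(\bA)/\lambda_{\min}(\bA).
\]
The eigenvalues of $\bB$ are $\sigma_1^2\ge\dots\ge\sigma_M^2$, with
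$\sigma_j\ge0$ and orthonormal eigenvectors $\be_1,\dots,\be_M$.

\section{Problem Formulation}
The design of \cite{CG1,KV} minimizes the worst value of
$\bw^H(\hat\bR+\bD_2)\bw$ over $\|\bD_2\|_F\le\gamma$, subject to
$\|(\bQ+\bD)\bw\|\ge1$ for all $\|\bD\|_F\le\eta$.\footnote{The matrix $\bD$ is
unstructured, as in \cite{HV1,HV2} and in the proof of \cite[Lemma 1]{KV},
although the text of \cite{KV} once calls it Hermitian.} By
\cite[Section III]{KV}, this is the problem
\begin{equation}\label{P}
p^\star=\min_{\bw}\ \bw^H\bA\bw\quad{\rm s.t.}\quad
f(\bw)\triangleq\|\bQ\bw\|-\eta\|\bw\|\ge1 .
\end{equation}
It is feasible if and only if $\sigma_1>\eta$, which we assume throughout. By
homogeneity, every optimal $\bw$ has $f(\bw)=1$, and
\begin{equation}\label{tau}
\tau^\star\triangleq\max_{\bw\ne\bO}\frac{f(\bw)}{\|\bA^{1/2}\bw\|}
=\frac1{\sqrt{p^\star}} .
\end{equation}
Thus $1/p^\star$ is the best worst-case SINR in this model.

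The optimal value function of \cite{KV} is defined for
$\alpha\ge\theta_1\triangleq(1-\eta/\sigma_1)^{-2}$ by
\begin{equation}\label{k}
k(\alpha)=\min_{\bW\succeq\bO}\big\{\tr(\bA\bW)\ \big|\ \tr(\bB\bW)=\alpha,\
\eta^2\tr\bW\le(\sqrt\alpha-1)^2\big\}.
\end{equation}
The minimum is attained at a rank-one matrix $\bw\bw^H$
\cite[Lemma 3]{KV}, \cite{HZ}. Hence $k(\alpha)\ge p^\star$, with equality
exactly when $\alpha=\|\bQ\bv\|^2$ for an optimal $\bv$. Let $\bw_0$ be any
feasible point of \eqref{P} and put
$\theta_2=\lambda_{\max}(\bA^{-1}\bB)\,\bw_0^H\bA\bw_0$. Every optimal $\bv$
satisfies
\begin{equation}\label{theta}
\theta_1\le\|\bQ\bv\|^2\le\lambda_{\max}(\bA^{-1}\bB)\,p^\star\le\theta_2 .
\end{equation}
Conjecture~1 of \cite{KV} states that $k$ is always convex on
$[\theta_1,\theta_2]$.

For $0<s<1$, define $\bC(s)=(1-s)(\bB-s^{-1}\eta^2\bI)$. If $\bW\succeq\bO$,
$a=\sqrt{\tr(\bB\bW)}$, and $b=\eta\sqrt{\tr\bW}$, then
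\begin{equation}\label{id}
\tr(\bC(s)\bW)=(1-s)(a^2-b^2/s)=(a-b)^2-(sa-b)^2/s .
\end{equation}
This quantity can be positive only if $a>b$.

Given a point $\alpha_c\in[\theta_1,\theta_2]$, POTDC replaces $\sqrt\alpha$ in
\eqref{k} by its tangent at $\alpha_c$ and minimizes over $\bW$ and
$\alpha\in[\theta_1,\theta_2]$. With $s=1-\alpha_c^{-1/2}$, the linearized
constraint is $\eta^2\tr\bW\le s\alpha-s/(1-s)$. The iteration therefore reads
\begin{equation}\label{step}
\min_{\bW\succeq\bO}\ \tr(\bA\bW)\quad{\rm s.t.}\quad
\tr(\bC(s)\bW)\ge1,\quad\tr(\bB\bW)\le\theta_2,
\end{equation}
and the next point is $\tr(\bB\bW)$. By \eqref{id}, the following two facts
hold.
\begin{itemize}
\item[(F1)] A matrix feasible for \eqref{step} is feasible for \eqref{k} at
$\alpha=\tr(\bB\bW)$. In particular, the bound $\alpha\ge\theta_1$ is automatic.
\item[(F2)] A matrix feasible for \eqref{k} at $\alpha_c$ is feasible for
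\eqref{step}.
\end{itemize}
Consequently, the optimal values $p_1\ge p_2\ge\cdots$ of successive iterations
converge to a limit $p_\infty\ge p^\star$.

\section{New Proposed Method}
\subsection{Exact Convex Reformulation}
Consider the following problem in a matrix $\bX\in\mathbb C^{M\times N}$:
\begin{equation}\label{N}
\min_{\bX}\ \|\bA^{1/2}\bX\|_*\quad{\rm s.t.}\quad
\re\tr(\bQ\bX)-\eta\|\bX\|_*\ge1 .
\end{equation}
It is convex, and it is an SDP by the usual representation of the nuclear norm
\cite{RFP}. For $N=1$ it is the SOCP of \cite{VGL}. A feasible point $\bw$ of
\eqref{P} gives the feasible point $\bX=\bw(\bQ\bw)^H/\|\bQ\bw\|$ of \eqref{N},
so \eqref{N} is a relaxation. To show that it is exact, we split $\bX$ into
rank-one terms along which both nuclear norms are additive. Rank-one
decompositions are a familiar way of proving tightness of semi-definite
relaxations \cite{SZ,HZ}. Here the terms are in general not orthogonal.

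\begin{lemma}\label{le:dec}
Let $\bP$ have $M$ columns, and let $\bX\in\mathbb C^{M\times N}$ have rank
$r\ge1$. There are nonzero vectors $\bw_1,\dots,\bw_r$ and unit vectors
$\by_1,\dots,\by_r$ such that
\[
\bX=\sum_{i=1}^r\bw_i\by_i^H,\qquad\sum_{i=1}^r\|\bw_i\|=\|\bX\|_*,\qquad
\sum_{i=1}^r\|\bP\bw_i\|=\|\bP\bX\|_* .
\]
They are given explicitly by one singular value decomposition and two Hermitian
eigendecompositions.
\end{lemma}
\seeapp{ap:dec}

\begin{theorem}\label{th:main}
For every $\bA\succ\bO$, every $\bQ$, and every $\eta\in(0,\sigma_1)$, the
following statements hold.
\begin{itemize}
\item[i)] The optimal value of \eqref{N} is $\sqrt{p^\star}$.
\item[ii)] Decompose any optimal $\bX$ by Lemma~\ref{le:dec} with
$\bP=\bA^{1/2}$. Then $f(\bw_i)>0$, and $\bw_i/f(\bw_i)$ is a global optimum of
\eqref{P}, for every $i$.
\item[iii)] One has
\begin{equation}\label{mm}
\frac1{p^\star}=\min_{\|\bD\|_2\le\eta}
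\lambda_{\max}\big(\bA^{-1}(\bQ+\bD)^H(\bQ+\bD)\big).
\end{equation}
If $\bD^\star$ attains the minimum, every global optimum of \eqref{P} is a
principal eigenvector of $\bA^{-1}(\bQ+\bD^\star)^H(\bQ+\bD^\star)$.
\end{itemize}
\end{theorem}
\seeapp{ap:main}

By Schur complements, \eqref{mm} is the SDP
\[
\min_{t,\bD}\ t\quad{\rm s.t.}\quad
\begin{pmatrix}t\bA&(\bQ+\bD)^H\\ \bQ+\bD&\bI\end{pmatrix}\succeq\bO,\quad
\begin{pmatrix}\eta\bI&\bD^H\\ \bD&\eta\bI\end{pmatrix}\succeq\bO .
\]
The robust beamformer is thus an ordinary maximum-SINR beamformer for a least
favorable signal covariance matrix, as it is for point sources \cite{LSW,Kim}.
The spectral norm in \eqref{mm} is essential. The Frobenius and spectral balls
lead to the same problem \eqref{P} \cite{HV2}, but \eqref{mm} is false for the
Frobenius ball (Example~2).\footnote{We recall a recent announcement by
Y.~Huang and coauthors of a maximin-minimax equivalence for general-rank models
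with convex uncertainty sets. We could not consult it and do not use it.
Example~2 shows that, in the present model, convexity and compactness of the
set of mismatches do not suffice.} Statement iii) can also be read as a
two-term analogue of Douglas's factorization lemma \cite{Doug}: if
$\|\bQ\bw\|\le\|\bA^{1/2}\bw\|+\eta\|\bw\|$ for all $\bw$, then
$\bQ=\bY_1\bA^{1/2}+\eta\bY_2$ with $\|\bY_1\|_2,\|\bY_2\|_2\le1$.

The proofs of i) and ii) also apply, unchanged, when $\|\bA^{1/2}\bw\|$ and
$\|\bA^{1/2}\bX\|_*$ are replaced by $\|\bP\bw\|+\gamma\|\bw\|$ and
$\|\bP\bX\|_*+\gamma\|\bX\|_*$. This solves the Euclidean case of the model in
\cite[Section IV]{HV2}, where a factor $\bP$ of $\hat\bR$ is uncertain as well.

\subsection{Level-Set Algorithm}
An SDP solver is not needed to solve \eqref{P}. We adapt the level-set idea
used to compute the distance to instability \cite{Byers} and the $H_\infty$
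norm \cite{BBK}. For $p>0$, define the $2M\times2M$ matrix
\[
\bH(p)=\begin{pmatrix}\bO&\bI\\-\eta^2\bB&\ \bB+\eta^2\bI-\bA/p\end{pmatrix}.
\]

\begin{lemma}\label{le:level}
One has $p\ge p^\star$ if and only if $\bH(p)$ has a real eigenvalue
$u>\eta^2$. If $\bv$ is the upper half of a corresponding eigenvector, then
$f(\bv)>0$, and $\bv/f(\bv)$ is feasible for \eqref{P} with objective value at
most $p$.
\end{lemma}
\seeapp{ap:level}

\begin{algorithm}[h]
\caption{Globally optimal general-rank RAB}\label{alg}
\begin{algorithmic}
\REQUIRE $\bA$, $\bQ$, $\eta$, and the accuracy $\varepsilon>0$.
\STATE $\bw\leftarrow\be_1/(\sigma_1-\eta)$, \quad
$\ell\leftarrow\lambda_{\min}(\bA)/(\sigma_1-\eta)^2$
\WHILE{$\bw^H\bA\bw>(1+\varepsilon)\ell$}
\STATE $p\leftarrow(\ell\cdot\bw^H\bA\bw)^{1/2}$
\IF{$\bH(p)$ has a real eigenvalue $u>\eta^2$}
\STATE $\bw\leftarrow\bv/f(\bv)$, with $\bv$ as in Lemma~\ref{le:level}
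\ELSE
\STATE $\ell\leftarrow p$
\ENDIF
\ENDWHILE
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{th:alg}
Algorithm~\ref{alg} returns a feasible $\bw$ and a number $\ell$ with
$\ell\le p^\star\le\bw^H\bA\bw\le(1+\varepsilon)\ell$. It makes no iteration if
$\kappa\le1+\varepsilon$, and otherwise at most
\[
\Big\lceil\log_2\frac{\ln\kappa}{\ln(1+\varepsilon)}\Big\rceil
\]
iterations. Moreover, if $\bA$, $\bB$, $\eta^2$, and $p$ have rational real and
imaginary parts, then $p^\star\le p$ can be decided exactly in time polynomial
in the bit length of the input.
\end{theorem}
\seeapp{ap:level}

With the customary count of $O(M^3)$ operations per eigenvalue problem, each
iteration has the same order of cost as the closed-form beamformer of
\cite{SGLW}. The bound on the number of iterations does not involve $\bQ$ or
$\eta$. For $\kappa\le10^{12}$ and $\varepsilon=10^{-6}$, it is at most $25$.
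These statements concern exact computation; rounding errors are not analyzed.

\subsection{Global Optimality of the POTDC Algorithm}
The next lemma describes the limit of POTDC, including the case in which the
bound $\theta_2$ is active. If $\theta_1=\theta_2$, then \eqref{theta} and (F2)
give $p_1=p^\star$, so that case needs no analysis.

\begin{lemma}\label{le:lim}
Let $\theta_1<\theta_2$. For every run of POTDC there are $\bw$, $\mu>0$, and
$\nu\ge0$ such that $f(\bw)=1$ and, with $s=\eta\|\bw\|/\|\bQ\bw\|$,
\[
\bZ\triangleq\bA+\nu\bB-\mu\bC(s)\succeq\bO,\qquad\bZ\bw=\bO,\qquad
p_\infty=\bw^H\bA\bw=\mu-\nu\|\bQ\bw\|^2 .
\]
Moreover, $\nu=0$ unless $\|\bQ\bw\|^2=\theta_2$.
\end{lemma}
\seeapp{ap:lim}

\begin{theorem}\label{th:iff}
Fix $\bQ$, $\eta$, and $\gamma$. POTDC satisfies $p_\infty=p^\star$ for every
$\hat\bR\succeq\bO$, every $\bw_0$, and every initial point if and only if
\begin{equation}\label{cond}
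\sigma_1\sigma_2\le\eta^2\qquad\text{or}\qquad\sigma_1=\sigma_M .
\end{equation}
If $\sigma_1\sigma_2\le\eta^2$, every KKT point of \eqref{P} is a global
optimum. If \eqref{cond} fails, there is $\hat\bR\succeq\bO$ such that, for
every $\bw_0$, the function $k$ is not quasi-convex on $[\theta_1,\theta_2]$
and $p_\infty>p^\star$ for all initial points in a nonempty open interval.
\end{theorem}
\seeapp{ap:iff}

A guarantee that is uniform in the data therefore requires a \emph{large}
mismatch bound. When $\sigma_2>0$ and $\sigma_1>\sigma_M$, no smallness
threshold on $\eta$ that is independent of $\hat\bR$ can ensure global
optimality. When $\sigma_1\sigma_2\le\eta^2$, the theorem also certifies any KKT
point found by the SOCP method of \cite{HV1}.

The conjecture itself fails even more widely, including for point sources.

\begin{theorem}\label{th:conj}
Fix $\bQ$, $\eta$, and $\gamma$. If $\sigma_1=\sigma_M$, then $k$ is linear for
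every $\hat\bR$. Otherwise, there is $\hat\bR\succeq\bO$ such that, for every
$\bw_0$, the function $k$ is not convex on $[\theta_1,\theta_2]$.
\end{theorem}
\seeapp{ap:conj}

Although POTDC can miss the optimum, its loss is bounded by the constant
familiar from the Kantorovich inequality.

\begin{theorem}\label{th:ratio}
Every run of POTDC satisfies
\[
p_\infty\le\frac{(\kappa+1)^2}{4\kappa}\,p^\star .
\]
For every $\kappa>1$, this constant is the best possible, already for $M=2$.
\end{theorem}
\seeapp{ap:ratio}

\section{Examples}
Both examples are solved in closed form.

\subsection{Example 1}
Let $\eta=\gamma=1$, $\bQ=\diag(3,2)$, and $\hat\bR=\diag(19,4)$. Then
$\bA=\diag(20,5)=3\bB-7\bI$ and $\theta_1=9/4$. The beamformers $\be_1/2$ and
$\be_2$ are feasible with objective value $5$. The choice $\bD=-\bI$ in
\eqref{mm} gives $1/p^\star\le1/5$. Hence $p^\star=5$, and $\theta_2\ge4$ by
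\eqref{theta}. Accordingly, the characteristic polynomial of $\bH(5)$ is
$(u-3)^2(u-2)^2$.

In \eqref{k} we have $\tr(\bA\bW)=3\alpha-7\tr\bW$. For $9/4\le\alpha\le4$, the
upper bound on $\tr\bW$ is attained by
\[
\bW=\tfrac15\diag\big(\alpha-4(\sqrt\alpha-1)^2,\ 9(\sqrt\alpha-1)^2-\alpha\big)
\succeq\bO .
\]
Therefore $k(\alpha)=-4\alpha+14\sqrt\alpha-7$ on $[9/4,4]$. This function is
strictly concave, with $k(9/4)=k(4)=5$ and $k(49/16)=21/4$. The example
disproves both Conjecture~1 of \cite{KV} and the quasi-convex weakening
mentioned there.

\subsection{Example 2}
Let $\bQ=\bA=\bI$ and $\eta<1$. Then $1/p^\star=(1-\eta)^2$, and $\bD=-\eta\bI$
attains \eqref{mm}. If $\|\bD\|_F\le\eta$, however, then
$\|\bI+\bD\|_2\ge\re\tr(\bI+\bD)/M\ge1-\eta/\sqrt M$. So the minimum over the
Frobenius ball is strictly larger than $1/p^\star$.

\section{Conclusion}
The general-rank RAB problem \eqref{P} is equivalent to one SDP for all data
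and all mismatch levels. It can also be solved globally with a logarithmic
number of eigenvalue computations. The convexity conjecture behind POTDC is
false, but the algorithm is globally optimal for all data exactly under
condition \eqref{cond}, and its worst-case loss is $(\kappa+1)^2/(4\kappa)$.
The model of \cite{HVL}, in which the mismatch is added to the signal
covariance matrix itself, is a different problem and is not covered here.

\section{Appendix}
\subsection{Proof of Lemma~\ref{le:dec}}\label{ap:dec}
Let $\bX=\bU\bS\bV^H$ be a compact singular value decomposition, with
$\bS\succ\bO$ of size $r$. Put $\bG=(\bS\bU^H\bP^H\bP\bU\bS)^{1/2}$. Then
$\tr\bG=\|\bP\bX\|_*$, and $\|\bG\bz\|=\|\bP\bU\bS\bz\|$ for all $\bz$. Write
\[
\bS^{-1/2}\bG\bS^{-1/2}=\sum_{i=1}^r\lambda_i\bz_i\bz_i^H
\]
with $\lambda_i\ge0$ and orthonormal $\bz_i$. Define
\[
c_i=\|\bS^{1/2}\bz_i\|>0,\qquad\bw_i=c_i\bU\bS^{1/2}\bz_i,\qquad
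\by_i=c_i^{-1}\bV\bS^{1/2}\bz_i .
\]
Then $\|\by_i\|=1$ and $\sum_i\bw_i\by_i^H=\bU\bS\bV^H=\bX$. Also,
$\sum_i\|\bw_i\|=\sum_ic_i^2=\tr\bS=\|\bX\|_*$. Finally,
$\bG\bS^{-1/2}\bz_i=\lambda_i\bS^{1/2}\bz_i$ gives
\[
\|\bP\bw_i\|=c_i\|\bG\bS^{-1/2}\bz_i\|=\lambda_ic_i^2 .
\]
These numbers sum to $\tr\bG$, because
$\bG=\sum_i\lambda_i\bS^{1/2}\bz_i\bz_i^H\bS^{1/2}$. \done

\subsection{Proof of Theorem~\ref{th:main}}\label{ap:main}
Decompose any $\bX\ne\bO$ by Lemma~\ref{le:dec} with $\bP=\bA^{1/2}$. The
Cauchy-Schwarz inequality and \eqref{tau} give
\begin{align}
\re\tr(\bQ\bX)-\eta\|\bX\|_*
&=\sum_i\big(\re\by_i^H\bQ\bw_i-\eta\|\bw_i\|\big)\le\sum_if(\bw_i)\nonumber\\
&\le\tau^\star\sum_i\|\bA^{1/2}\bw_i\|=\tau^\star\|\bA^{1/2}\bX\|_* .\label{chain}
\end{align}

i) By \eqref{chain}, every feasible $\bX$ has objective value at least
$1/\tau^\star=\sqrt{p^\star}$. If $\bw$ is optimal for \eqref{P}, then
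$\bX=\bw(\bQ\bw)^H/\|\bQ\bw\|$ is feasible and attains this value.

ii) For an optimal $\bX$, the left side of \eqref{chain} is at least $1$ and
the right side equals $1$. Equality thus holds term by term, so
$f(\bw_i)=\tau^\star\|\bA^{1/2}\bw_i\|>0$ for each $i$.

iii) Let $\mathcal K=\{\bX:\|\bA^{1/2}\bX\|_*\le1\}$. We use the duality of the
spectral and nuclear norms, and von Neumann's minimax theorem for a real
bi-affine function on a product of compact convex sets:
\begin{align*}
\min_{\|\bD\|_2\le\eta}\|(\bQ+\bD)\bA^{-1/2}\|_2
&=\min_{\|\bD\|_2\le\eta}\ \max_{\bX\in\mathcal K}\ \re\tr((\bQ+\bD)\bX)\\
&=\max_{\bX\in\mathcal K}\big(\re\tr(\bQ\bX)-\eta\|\bX\|_*\big)=\tau^\star .
\end{align*}
The last equality follows from \eqref{chain} and i). Squaring gives \eqref{mm}.
If $\bw$ is optimal, then
$\|(\bQ+\bD^\star)\bw\|\ge f(\bw)=\tau^\star\|\bA^{1/2}\bw\|$. Hence $\bw$
maximizes the generalized Rayleigh quotient and is a principal eigenvector.
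\done

\subsection{Proofs of Lemma~\ref{le:level} and Theorem~\ref{th:alg}}
\label{ap:level}
For $u>\eta^2$ and $s=\eta^2/u$, we have
$u\bC(s)=-u^2\bI+u(\bB+\eta^2\bI)-\eta^2\bB$. Thus the eigenvectors of $\bH(p)$
with eigenvalue $u$ are the vectors with halves $\bv$ and $u\bv$, where
$\bv\neq\bO$ and $(\bA-p\bC(s))\bv=\bO$.

Suppose that such a $\bv$ exists. Then $\bv^H\bC(s)\bv=\bv^H\bA\bv/p>0$. By
\eqref{id}, $f(\bv)>0$ and $\bv^H\bA\bv\le pf(\bv)^2$. So $\bv/f(\bv)$ is
feasible with value at most $p$, and $p\ge p^\star$.

Conversely, let $p\ge p^\star$, let $\bw$ be optimal, and put
$s_0=\eta\|\bw\|/\|\bQ\bw\|\in(0,1)$. By \eqref{id},
$\bw^H(\bA-p\bC(s_0))\bw=p^\star-p\le0$. On the other hand,
$\bA-p\bC(s)\to\bA\succ\bO$ as $s\to1$. The smallest eigenvalue of
$\bA-p\bC(s)$ therefore vanishes at some $s\in[s_0,1)$. This proves the lemma.

Since $f(\bw)\le(\sigma_1-\eta)\|\bw\|$, the initial values in
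Algorithm~\ref{alg} satisfy $\ell\le p^\star\le\bw^H\bA\bw\le\kappa\ell$. By
the lemma, each iteration keeps $\bw$ feasible, keeps $\ell\le p^\star$, and at
least halves $\ln(\bw^H\bA\bw/\ell)$. The iteration bound follows.

For the last assertion, consider
\[
\det(u\bI-\bH(p))=\det\big(u^2\bI-u(\bB+\eta^2\bI-\bA/p)+\eta^2\bB\big).
\]
This monic polynomial is real for real $u$, so its coefficients are rational.
Computing it, and counting its roots in $(\eta^2,\infty)$ by Sturm sequences,
both take polynomial time \cite{BPR}. \done

\subsection{Proof of Lemma~\ref{le:lim}}\label{ap:lim}
Let $\bW_i$ be the iterates and put $s_i=1-(\tr(\bB\bW_i))^{-1/2}$. Then
$\bW_{i+1}$ solves \eqref{step} at $s_i$, and $\bW_i$ is feasible there by (F1)
and (F2). The iterates are bounded because $\tr(\bA\bW_i)\le p_1$. Along a
subsequence, $\bW_i\to\bar\bW$ and $s_i\to s=1-\alpha^{-1/2}$, where
$\alpha=\tr(\bB\bar\bW)\in[\theta_1,\theta_2]$. The matrix $\bar\bW$ is
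feasible for \eqref{step} at $s$, and $\tr(\bA\bar\bW)=p_\infty$.

We first check Slater's condition. Since $s\ge\eta/\sigma_1$, the matrix
$\bW=\alpha\sigma_1^{-2}\be_1\be_1^H$ satisfies $\tr(\bB\bW)=\alpha$ and
\[
\tr(\bC(s)\bW)=(1-s)\alpha\Big(1-\frac{\eta^2}{s\sigma_1^2}\Big)
\ge(1-s)^2\alpha=1 ,
\]
with strict inequality if $\alpha>\theta_1$. Scale $\bW$ slightly down if
$\alpha>\theta_1$, and slightly up if $\alpha=\theta_1<\theta_2$. Both scalar
constraints of \eqref{step} then hold strictly.

Any $\bW\succeq\bO$ that satisfies both constraints strictly at $s$ is feasible
at $s_i$ for all large $i$ in the subsequence. Hence
$\tr(\bA\bW)\ge p_{i+1}\ge p_\infty$. Such matrices are dense in the feasible
set, so $\bar\bW$ is optimal at $s$. Lagrange duality now gives $\mu,\nu\ge0$
with $\bZ\succeq\bO$, $\bZ\bar\bW=\bO$, and complementary slackness. We have
$\mu>0$, since otherwise $\bZ\succ\bO$ and $\bar\bW=\bO$. Therefore
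$\tr(\bC(s)\bar\bW)=1$, which by \eqref{id} means
$\eta\sqrt{\tr\bar\bW}=\sqrt\alpha-1$.

The ratio $\tr(\bB\bar\bW)/\tr\bar\bW$ is a weighted average of Rayleigh
quotients of $\bB$ on the range of $\bar\bW$. By the intermediate value theorem
and scaling, this range contains a vector $\bw$ with $\|\bQ\bw\|^2=\alpha$ and
$\|\bw\|^2=\tr\bar\bW$. Then $f(\bw)=1$, $s=\eta\|\bw\|/\|\bQ\bw\|$, and
$\bZ\bw=\bO$. Finally, $\bw^H\bZ\bw=\tr(\bZ\bar\bW)=0$ gives
$\bw^H\bA\bw=\mu-\nu\alpha=\tr(\bA\bar\bW)$. \done

\subsection{Proof of Theorem~\ref{th:iff}}\label{ap:iff}
\emph{Sufficiency.} Suppose that $\sigma_1\sigma_2\le\eta^2$. For $f(\bw)>0$,
let $\bg=\bB\bw/\|\bQ\bw\|-\eta\bw/\|\bw\|$ be the gradient of $f$ at $\bw$. We
claim that
\begin{equation}\label{supp}
f(\bv)\le|\bg^H\bv|\qquad\text{for all }\bv .
\end{equation}
We may assume that $\|\bw\|=\|\bv\|=1$ and $q\triangleq\|\bQ\bv\|>\eta$. Put
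$x=\eta^2(1-|\bw^H\bv|^2)$. By eigenvalue interlacing, the compression of $\bB$
to any two-dimensional subspace has determinant at most $\sigma_1^2\sigma_2^2$.
Comparing Gram determinants, we get
\[
\|\bQ\bw\|^2q^2-|\bw^H\bB\bv|^2\le\sigma_1^2\sigma_2^2(1-|\bw^H\bv|^2)
\le\eta^2x .
\]
As $\|\bQ\bw\|>\eta$, it follows that $|\bw^H\bB\bv|^2/\|\bQ\bw\|^2\ge q^2-x$.
Hence
\[
|\bg^H\bv|\ge\sqrt{q^2-x}-\sqrt{\eta^2-x}
=\frac{q^2-\eta^2}{\sqrt{q^2-x}+\sqrt{\eta^2-x}}\ge q-\eta ,
\]
which proves \eqref{supp}.

Take $\bw,\mu,\nu$ from Lemma~\ref{le:lim}, and let $\bv$ be optimal. Since
$f(\bw)=1$, we have $\bC(s)\bw=\bg$, and so $\bA\bw=\mu\bg-\nu\bB\bw$. If
$\nu>0$, then $\|\bQ\bv\|\le\|\bQ\bw\|$ by \eqref{theta}. In either case,
\eqref{supp} gives
\[
\sqrt{p_\infty p^\star}\ge|\bw^H\bA\bv|\ge\mu-\nu\|\bQ\bw\|\,\|\bQ\bv\|
\ge\mu-\nu\|\bQ\bw\|^2=p_\infty .
\]
Thus $p_\infty=p^\star$. A KKT point of \eqref{P} satisfies $\bA\bw=\mu\bg$
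with $\mu>0$ and $f(\bw)=1$. The same argument with $\nu=0$ shows that it is
optimal.

If $\sigma_1=\sigma_M$, then $f(\bw)=1$ just fixes $\|\bw\|$, and $\bZ$ differs
from $\bA$ by a multiple of $\bI$. By Lemma~\ref{le:lim}, $\bw$ is an
eigenvector for $\lambda_{\min}(\bA)$, so it is optimal.

\emph{Necessity.} Suppose that $\sigma_1\sigma_2>\eta^2$ and
$\sigma_1>\sigma_M$. Multiplying $\bA$ by a positive constant multiplies $k$
and $p^\star$ by that constant and changes neither $\theta_2$ nor the iterates.
It therefore suffices to construct some $\bA\succ\bO$, since a large multiple
of it has the form $\hat\bR+\gamma\bI$. We also note that
\begin{equation}\label{psi}
k(\alpha)=\alpha\,\psi\big(\eta^{-2}(1-\alpha^{-1/2})^2\big),\quad
\psi(y)=\min_{\bW\succeq\bO}\{\tr(\bA\bW)\mid\tr(\bB\bW)=1,\ \tr\bW\le y\}.
\end{equation}
The function $\psi$ is finite and convex on $[\sigma_1^{-2},\infty)$, so $k$ is
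continuous on $(\theta_1,\infty)$.

We first construct an instance with exactly two optima. There is a
two-dimensional subspace $\mathcal S$ on which the compression of $\bB$ has
eigenvalues $\sigma_1^2$ and $\sigma^2$, with
$\eta^2/\sigma_1<\sigma<\sigma_1$. Indeed, take the span of $\be_1$ and $\be_2$
if $\sigma_2<\sigma_1$, and otherwise the span of $\be_1$ and
$\be_2+\delta\be_M$ for a small $\delta>0$. Choose
$\rho_1\in(\sqrt{\sigma_1\sigma},\sigma_1)$ so close to $\sqrt{\sigma_1\sigma}$
that $\rho_2=\sigma_1\sigma/\rho_1>\eta$. Then $\sigma<\rho_2<\rho_1<\sigma_1$
and $\rho_1^2+\rho_2^2<\sigma_1^2+\sigma^2$. Put
\[
\bT=\begin{pmatrix}\rho_1&\sqrt{\sigma_1^2+\sigma^2-\rho_1^2-\rho_2^2}\\
0&\rho_2\end{pmatrix}.
\]
Its trace and determinant show that $\bT^H\bT$ has eigenvalues $\sigma_1^2$ and
$\sigma^2$. So there is a matrix $\bE$ whose columns form an orthonormal basis
of $\mathcal S$ and for which $\bE^H\bB\bE=\bT^H\bT$. Then
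$\bF=\bQ\bE\bT^{-1}$ has orthonormal columns. Define
\[
\bY=\bF\bE^H,\qquad\bA_0=(\bQ-\eta\bY)^H(\bQ-\eta\bY)+\bI-\bE\bE^H .
\]
Since $(\bQ-\eta\bY)\bE=\bF(\bT-\eta\bI)$ is injective, $\bA_0\succ\bO$. Since
$\|\bY\|_2=1$,
\[
f(\bv)\le\|(\bQ-\eta\bY)\bv\|\le(\bv^H\bA_0\bv)^{1/2}.
\]
For $\bv\ne\bO$, equality holds throughout exactly when $\bv=\bE\bx$ and
$\|\bT\bx\|=\|\bT\bx-\eta\bx\|+\eta\|\bx\|$. By the equality case of the
triangle inequality, this happens exactly when $\bx$ is an eigenvector of
$\bT$. Thus, for $\bA_0$, we have $p^\star=1$, and up to phase there are
exactly two optimal beamformers $\bv_1,\bv_2$. They are linearly independent,
and $\alpha_j=\|\bQ\bv_j\|^2=(1-\eta/\rho_j)^{-2}$ satisfies
$\theta_1<\alpha_1<\alpha_2$. The corresponding function $k_0$ equals $1$ at
$\alpha_1$ and $\alpha_2$ and exceeds $1$ elsewhere.

Next, we break the tie. Choose $\theta_1<\beta_-<\alpha_1<\beta_+<\alpha_2$,
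and put $J=[\beta_-,\beta_+]$ and $m=\min\{k_0(\beta_-),k_0(\beta_+)\}>1$. Take
$\bz$ with $\bz^H\bv_2=0$ and $0<|\bz^H\bv_1|^2<m-1$. For
$\bA=\bA_0+\bz\bz^H$, we still have $p^\star=1$, and $\bv_2$ is the only
optimum up to phase. Hence $\theta_2\ge\alpha_2$ for every $\bw_0$, and
$\min_Jk>1$. Moreover,
\[
k(\alpha_1)<m,\qquad k(\alpha_2)=1,\qquad k(\beta_\pm)\ge m ,
\]
so $k$ is not quasi-convex on $[\theta_1,\theta_2]$.

Start POTDC at any $\alpha_c\in J$ with $k(\alpha_c)<m$. Such points include a
neighborhood of $\alpha_1$. Join a minimizer of \eqref{k} at $\alpha_c$ to the
next iterate by a segment. By (F2), this segment is feasible for \eqref{step},
and the objective is below $m$ along it. By (F1), $\tr(\bB\bW)$ cannot equal
$\beta_\pm$ on the segment. So the next point again lies in $J$ and has $k<m$.
By induction and (F1), $p_\infty\ge\min_Jk>p^\star$. \done

\subsection{Proof of Theorem~\ref{th:conj}}\label{ap:conj}
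If $\sigma_1=\sigma_M$, then $k(\alpha)=\alpha\lambda_{\min}(\bA)/\sigma_1^2$.
If $\sigma_1>\sigma_M$ and $\sigma_1\sigma_2>\eta^2$, Theorem~\ref{th:iff}
applies. In the remaining case $\sigma_2<\eta<\sigma_1$, so there is a unit
vector $\bv$ with $0<\|\bQ\bv\|<\eta$. For $0\le\delta\le1$, let
$\bA_\delta=\bI-(1-\delta)\bv\bv^H$, and define $k_\delta$ and $\psi_\delta$ by
\eqref{k} and \eqref{psi}.

Put $y_1=\eta^{-2}$ and $y_0=\|\bQ\bv\|^{-2}>y_1$. A matrix $\bW\succeq\bO$ has
$\tr(\bA_0\bW)=0$ exactly when it is a multiple of $\bv\bv^H$. Hence
$\psi_0(y_0)=0$ and $\psi_0(y_1)>0$. By convexity, for
$\sigma_1^{-2}\le y\le y_1$,
\[
\psi_0(y)-\psi_0(y_1)\ge d\,(y_1-y),\qquad d=\psi_0(y_1)/(y_0-y_1)>0 .
\]
Set $\phi(\alpha)=k_0(\alpha)-\alpha\psi_0(y_1)$. Then \eqref{psi} gives
$\phi(\alpha)\ge d\eta^{-2}(2\sqrt\alpha-1)\to\infty$, while
$\phi(\alpha)/\alpha\to0$ by continuity of $\psi_0$ at $y_1$. A convex function
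with $\phi(\alpha)/\alpha\to0$ is non-increasing. Therefore $k_0$ strictly
violates convexity at some three points of $[\theta_1,\infty)$. Since
$0\le k_\delta(\alpha)-k_0(\alpha)\le\delta(\sqrt\alpha-1)^2/\eta^2$, so does
$k_\delta$ for all small $\delta>0$.

It remains to place these points below $\theta_2$. Let $\bw_\perp$ be the
component of $\bw$ orthogonal to $\bv$. Then
$\|\bQ\bw\|\le\eta\|\bw\|+\sigma_1\|\bw_\perp\|$, so every feasible $\bw$ has
$\bw^H\bA_\delta\bw\ge\|\bw_\perp\|^2\ge\sigma_1^{-2}$. Also,
$\lambda_{\max}(\bA_\delta^{-1}\bB)\ge\|\bQ\bv\|^2/\delta$. Hence
$\theta_2\ge\|\bQ\bv\|^2/(\delta\sigma_1^2)$ for every $\bw_0$, and this bound
tends to infinity as $\delta\to0$. For small $\delta>0$, we take
$\hat\bR=(\gamma/\delta)\bA_\delta-\gamma\bI\succeq\bO$. \done

\subsection{Proof of Theorem~\ref{th:ratio}}\label{ap:ratio}
Take $\bw,\mu,\nu$ from Lemma~\ref{le:lim}, and let $\bv$ be optimal. Put
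$b=\eta\|\bw\|$ and $b'=\eta\|\bv\|$, so that $\|\bQ\bw\|=1+b$ and
$\|\bQ\bv\|=1+b'$. Let
\[
x=p_\infty/b^2,\qquad x'=p^\star/b'^2,\qquad r=x'/x .
\]
Both $\eta^2x$ and $\eta^2x'$ are Rayleigh quotients of $\bA$, so
$1/\kappa\le r\le\kappa$. We can write $\bZ=\bA+\xi\eta^2\bI-\chi\bB$, where
$\xi=\mu/b$ and $\chi=\mu(1-s)-\nu$. The relations $\bw^H\bZ\bw=0$ and
$\bv^H\bZ\bv\ge0$ become
\[
\chi(1+1/b)^2=x+\xi,\qquad\chi(1+1/b')^2\le x'+\xi .
\]
In particular $\chi>0$, and
\begin{equation}\label{rat}
\Big(\frac{1+1/b'}{1+1/b}\Big)^2\le\frac{x'+\xi}{x+\xi}\le\frac{r+b}{1+b}.
\end{equation}
To justify the second inequality, note that $\mu\ge p_\infty$ gives
$\xi\ge bx$, with equality if $\nu=0$. If $\nu>0$, then $b'\le b$ by
\eqref{theta}, so the first inequality forces $x'\ge x$. The middle fraction is
then non-increasing in $\xi$, and we may replace $\xi$ by $bx$.

From \eqref{rat} and the arithmetic-geometric mean inequality,
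\[
b+\frac b{b'}\le\sqrt{(1+b)(r+b)}\le b+\frac{1+r}2 .
\]
Consequently,
\[
\frac{p_\infty}{p^\star}=\frac1r\Big(\frac b{b'}\Big)^2\le\frac{(1+r)^2}{4r}
\le\frac{(\kappa+1)^2}{4\kappa}.
\]

For sharpness, fix $\kappa>1$ and $0<c<(\kappa+1)/(2\kappa)$. Let $\eta=1$,
$\bA=\gamma\diag(\kappa,1)$, and $\bQ=\diag(1+\delta,1+c\delta)$. Start POTDC
at $\theta_1$. Then $s=1/(1+\delta)$ and
\[
\bC(s)=(1-s)\diag\big(\delta+\delta^2,\ (2c-1)\delta+c^2\delta^2\big).
\]
Since $2c-1<1/\kappa$, we have $C_{11}/A_{11}>C_{22}/A_{22}$ for small
$\delta>0$. As $C_{11}=\delta^2$, the unique solution of \eqref{step} is
$\bW=\delta^{-2}\be_1\be_1^H$, and it has $\tr(\bB\bW)=\theta_1$. The algorithm
therefore stays at $\theta_1$, and $p_\infty=\gamma\kappa/\delta^2$. The
feasible point $\be_2/(c\delta)$ gives $p^\star\le\gamma/(c\delta)^2$. Hence
$p_\infty/p^\star\ge\kappa c^2$, which tends to $(\kappa+1)^2/(4\kappa)$ as
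$c\to(\kappa+1)/(2\kappa)$. \done

\begin{thebibliography}{99}
\bibitem{VGL} S.~A. Vorobyov, A.~B. Gershman, and Z.-Q. Luo, ``Robust adaptive
beamforming using worst-case performance optimization: A solution to the signal
mismatch problem,'' \emph{IEEE Trans. Signal Process.}, vol.~51, pp.~313--324,
2003.
\bibitem{LSW} J.~Li, P.~Stoica, and Z.~Wang, ``On robust Capon beamforming and
diagonal loading,'' \emph{IEEE Trans. Signal Process.}, vol.~51,
pp.~1702--1715, 2003.
\bibitem{Kim} S.-J. Kim, A.~Magnani, A.~Mutapcic, S.~P. Boyd, and Z.-Q. Luo,
``Robust beamforming via worst-case SINR maximization,'' \emph{IEEE Trans.
Signal Process.}, vol.~56, pp.~1539--1547, 2008.
\bibitem{Zhao} L.~Zhao, R.~Zhou, W.~Pu, and D.~P. Palomar, ``Worst-case and
covariance-reconstruction robust adaptive beamforming: Equivalence and
closed-form solution,'' arXiv:2603.09300, 2026.
\bibitem{SGLW} S.~Shahbazpanahi, A.~B. Gershman, Z.-Q. Luo, and K.~M. Wong,
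``Robust adaptive beamforming for general-rank signal models,'' \emph{IEEE
Trans. Signal Process.}, vol.~51, pp.~2257--2269, 2003.
\bibitem{CG1} H.~Chen and A.~B. Gershman, ``Robust adaptive beamforming for
general-rank signal models using positive semidefinite covariance
constraints,'' in \emph{Proc. IEEE ICASSP}, 2008, pp.~2341--2344.
\bibitem{XMW} C.~Xing, S.~Ma, and Y.-C. Wu, ``On low complexity robust
beamforming with positive semidefinite constraints,'' \emph{IEEE Trans. Signal
Process.}, vol.~57, pp.~4942--4945, 2009.
\bibitem{CG2} H.~Chen and A.~B. Gershman, ``Worst-case based robust adaptive
beamforming for general-rank signal models using positive semi-definite
covariance constraint,'' in \emph{Proc. IEEE ICASSP}, 2011, pp.~2628--2631.
\bibitem{KV} A.~Khabbazibasmenj and S.~A. Vorobyov, ``Robust adaptive
beamforming for general-rank signal model with positive semi-definite
constraint via POTDC,'' arXiv:1212.3624, 2012.
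\bibitem{KVj} A.~Khabbazibasmenj and S.~A. Vorobyov, journal version of
\cite{KV}, \emph{IEEE Trans. Signal Process.}, vol.~61, pp.~6103--6117, 2013.
\bibitem{HV1} Y.~Huang and S.~A. Vorobyov, ``An inner SOCP approximate
algorithm for robust adaptive beamforming for general-rank signal model,''
arXiv:1805.04656, 2018.
\bibitem{HV2} Y.~Huang and S.~A. Vorobyov, ``Enhanced robust adaptive
beamforming designs for general-rank signal model via an induced norm of matrix
errors,'' arXiv:2103.13014, 2021.
\bibitem{GP} D.~Grigoriev and D.~V. Pasechnik, ``Polynomial-time computing over
quadratic maps I: Sampling in real algebraic sets,'' \emph{Comput. Complexity},
vol.~14, pp.~20--52, 2005.
\bibitem{Bien} D.~Bienstock, ``A note on polynomial solvability of the CDT
problem,'' \emph{SIAM J. Optim.}, vol.~26, pp.~488--498, 2016.
\bibitem{HZ} Y.~Huang and S.~Zhang, ``Complex matrix decomposition and
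quadratic programming,'' \emph{Math. Oper. Res.}, vol.~32, pp.~758--768, 2007.
\bibitem{RFP} B.~Recht, M.~Fazel, and P.~A. Parrilo, ``Guaranteed minimum-rank
solutions of linear matrix equations via nuclear norm minimization,''
\emph{SIAM Rev.}, vol.~52, pp.~471--501, 2010.
\bibitem{SZ} J.~F. Sturm and S.~Zhang, ``On cones of nonnegative quadratic
functions,'' \emph{Math. Oper. Res.}, vol.~28, pp.~246--267, 2003.
\bibitem{Doug} R.~G. Douglas, ``On majorization, factorization, and range
inclusion of operators on Hilbert space,'' \emph{Proc. Amer. Math. Soc.},
vol.~17, pp.~413--415, 1966.
\bibitem{Byers} R.~Byers, ``A bisection method for measuring the distance of a
stable matrix to the unstable matrices,'' \emph{SIAM J. Sci. Stat. Comput.},
vol.~9, pp.~875--881, 1988.
\bibitem{BBK} S.~Boyd, V.~Balakrishnan, and P.~Kabamba, ``A bisection method
for computing the $H_\infty$ norm of a transfer matrix and related problems,''
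\emph{Math. Control Signals Syst.}, vol.~2, pp.~207--219, 1989.
\bibitem{HVL} Y.~Huang, S.~A. Vorobyov, and Z.-Q. Luo, ``Quadratic matrix
inequality approach to robust adaptive beamforming for general-rank signal
model,'' arXiv:1905.10519, 2019.
\bibitem{BPR} S.~Basu, R.~Pollack, and M.-F. Roy, \emph{Algorithms in Real
Algebraic Geometry}, 2nd~ed. Springer, 2006.
\end{thebibliography}
\end{document}
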